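\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\id}{\operatorname{id}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\Bott}{\operatorname{Bott}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fM}{\mathfrak M}
\newcommand{\K}{\mathbb K}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}


\title{A short proof of the $KK$-like picture for $E$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a separable $C^*$-algebra and $B$ a stable one. Manuilov proved that $E(A,B)$ is the group of homotopy classes of pairs of families of maps from $A$ to $B$ that fail in the same way to be asymptotic homomorphisms. We give a short proof. A pair gives a normal contraction, whose functional calculus defines an asymptotic homomorphism from $S^2A$. Evaluating the latter on the Bott projection gives the pair back, by one explicit homotopy. The rest follows from split exactness and Bott periodicity.
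\end{abstract}

\maketitle

\section*{Introduction}

In the $E$-theory of Connes and Higson \cite{CH}, a class in $E(A,B)$ is given by maps defined on a suspension of $A$, and several ways to remove the suspension are known. Dadarlat and Loring \cite{DL} showed that it can be dropped when $A$ is homotopy symmetric. For general $A$, Shulman \cite{Sh} replaced the second suspension $S^2A$ by the algebra $qA$ of Cuntz \cite{Cu}, and Makeev \cite{Mak} changed the target algebra instead. Manuilov \cite{M} kept both $A$ and $B$ and weakened the conditions on the maps. He defined a group $EM(A,B)$ from pairs of families of maps $A\to B$ that have the same deficiency from being asymptotic homomorphisms, and a group $EL(A,B)$ from similar pairs with values in the multiplier algebra $MB$. His main theorem is that both groups are isomorphic to $E(A,B)$.

The proof in \cite{M} constructs maps $\alpha$ and $\beta$ between $EL(A,B)$ and $[[S^2A,B]]$, where $\beta$ is given by infinite tri-diagonal matrices. The composition $\beta\circ\alpha$ is deformed to the identity in three stages, which need slow reparametrizations, and $\alpha\circ\beta$ is compared with an explicit form of the Bott isomorphism.

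The purpose of this note is to prove the theorem without these computations. We use three observations. First, multiplying a pair by a cut-off element changes it by a \emph{linear} homotopy. This gives $EM(A,B)\cong EL(A,B)$, and lets us define $\beta$ by $2\times 2$ matrices. Second, the shift $T$ and the approximate unit $v$ that enter the definition of $\alpha$ combine into one normal element $(1-v)T$, and the path $(1-sv)T$, $s\in[0,1]$, shows that $\beta\circ\alpha=\id$. Third, $\alpha\circ\beta$ need not be computed, because each pair has an index in $E(A,B)$ that shows $\beta$ to be injective. From $E$-theory we use only the basic facts recalled in Section \ref{s-ind}. No result of \cite{DL,Mak,M,Sh} is used.

Several ingredients come from earlier work. The construction of $\alpha$ from the bilateral shift, and the idea of making a pair compact by multiplying it by $v$, are due to Manuilov \cite{M}. Lemma \ref{central} is the usual argument with quasicentral approximate units, as in \cite{CH,M}. The passage from a pair to a homomorphism on $qA$ is due to Cuntz \cite{Cu}, and was applied to generalized $KK$-cycles in \cite{M2}. The homomorphism $\rho$ in Lemma \ref{indbeta} is essentially the map $g^A$ of \cite{Sh}.

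In the last section we check that our isomorphisms agree with those of \cite{M}. The further results of that paper, on surjections onto $A$, are not discussed here.

\section{Asymptotic $KK$-cycles modulo null functions}\label{s-cycles}

Throughout, $A$ is separable, $B$ is stable, $\mathbb R_+=[0,\infty)$ and $IB=C([0,1];B)$. Ideals are closed and two-sided. Let $C_{b,s}(\mathbb R_+;MB)$ be the algebra of bounded strictly continuous $MB$-valued functions. The bounded norm-continuous $B$-valued functions form an ideal $C_b(\mathbb R_+;B)$ in it. The \emph{defects} of a map $\Phi$ from $A$ to a $C^*$-algebra are the elements
$$
\Phi(a+a')-\Phi(a)-\Phi(a'),\qquad \Phi(aa')-\Phi(a)\Phi(a'),\qquad a,a'\in A.
$$

\begin{defn}[\cite{M}]\label{def1}
Let $\Phi^\pm:A\to C_{b,s}(\mathbb R_+;MB)$ be continuous, $\mathbb C$-homogeneous and asymptotically involutive maps, and let $D$ be the ideal of $C^*(\Phi^+(A),\Phi^-(A))$ generated by all $\Phi^+(a)-\Phi^-(a)$. The pair $(\Phi^+,\Phi^-)$ is an \emph{asymptotic $KK$-cycle} if $D\subset C_b(\mathbb R_+;B)$ and $mD\subset C_0(\mathbb R_+;B)$ for each defect $m$ of $\Phi^\pm$. It is \emph{compact} if $\Phi^\pm(A)\subset C_b(\mathbb R_+;B)$.
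\end{defn}

A homotopy is such a pair with $IB$ in place of $B$. The homotopy classes form the set $EL(A,B)$. The classes of compact pairs under compact homotopies form the set $EM(A,B)$. Both are semigroups under direct sum.

We prefer to work with exact identities. Let $\fM B$ be the quotient of $C_{b,s}(\mathbb R_+;MB)$ by the ideal of functions whose norm vanishes at infinity. Its norm is $\limsup_{t\to\infty}\|x(t)\|$, and it contains the ideal
$$
\fA B=C_b(\mathbb R_+;B)/C_0(\mathbb R_+;B).
$$
We regard asymptotic homomorphisms from $C$ to $B$ as $*$-homomorphisms $C\to\fA B$, and write $[[C,B]]$ for the set of their homotopy classes. If $D$ is an ideal in a $C^*$-algebra $G$, then so is $D^\perp=\{x\in G:xD=0\}$, and $D\cap D^\perp=0$.

\begin{defn}\label{def2}
A \emph{cycle} is a pair $\varphi=(\varphi^+,\varphi^-)$ of continuous, $\mathbb C$-homogeneous, $*$-preserving maps $A\to\fM B$ for which there exist a $C^*$-subalgebra $G\subset\fM B$ containing $\varphi^\pm(A)$ and an ideal $D$ of $G$, contained in $\fA B$, such that
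\begin{itemize}
\item[(c1)] $\varphi^+$ and $\varphi^-$ are equal modulo $D$;
\item[(c2)] $\varphi^+$ and $\varphi^-$ are $*$-homomorphisms modulo $D^\perp$.
\end{itemize}
We call $(G,D)$ a \emph{frame} for $\varphi$. The cycle is \emph{compact} if $\varphi^\pm(A)\subset\fA B$.
\end{defn}

Each cycle has a smallest frame $(G_\varphi,D_\varphi)$, where $G_\varphi$ is generated by $\varphi^\pm(A)$ and the ideal $D_\varphi$ is generated by all $\varphi^+(a)-\varphi^-(a)$. The algebra $G_\varphi$ is separable.

\begin{prop}
Definitions \ref{def1} and \ref{def2} give the same semigroups $EL(A,B)$ and $EM(A,B)$.
\end{prop}
\begin{proof}
Continuous, homogeneous, asymptotically involutive maps $\Phi^\pm$ whose difference takes values in $C_b(\mathbb R_+;B)$ form an asymptotic $KK$-cycle if and only if their images in $\fM B$ form a cycle. By the Bartle--Graves theorem \cite{BG}, the quotient maps onto $\fM B$ and $\fA B$ have continuous homogeneous sections $\sigma$, and $x\mapsto\frac12(\sigma(x)+\sigma(x^*)^*)$ is then also $*$-preserving. So every cycle lifts to an asymptotic $KK$-cycle: lift $\varphi^-$ (to $C_b(\mathbb R_+;B)$ in the compact case), and lift $\varphi^+-\varphi^-$ to $C_b(\mathbb R_+;B)$. The same applies to homotopies. The segment joining two lifts of one cycle is a homotopy, since its image in $\fM(IB)$ is a constant cycle.
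\end{proof}

\begin{remark}
Here is the link with the pairs having the same deficiency. Let $\varphi^\pm:A\to\fA B$ be continuous, homogeneous and $*$-preserving. Let $m^\pm$ be corresponding defects of $\varphi^\pm$, and let $w^\pm=\varphi^\pm(c_1)\cdots\varphi^\pm(c_n)$, $n\geq0$. Then $\varphi$ is a cycle if and only if $m^+w^+=m^-w^-$ for all such data. Indeed, for a cycle $m^+w^+-m^-w^-\in D\cap D^\perp=0$. Conversely, these identities give $m^+=m^-$ and, by induction on $n$, that $m^+\varphi^{\epsilon_1}(c_1)\cdots\varphi^{\epsilon_n}(c_n)$ does not depend on the signs $\epsilon_i$. Hence $m^\pm D_\varphi=0$.
\end{remark}

We shall use two kinds of homotopies. First, a family of cycles $\varphi_s$, $s\in[0,1]$, that have a common frame $(G,D)$, and for which $\varphi^\pm_s(a)$ is continuous in $(s,a)$, is a homotopy. A frame for it is the image of $(IG,ID)$ under the canonical $*$-homomorphism $C[0,1]\otimes\fM B\to\fM(IB)$.

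Second, every isometry in $MB$ is joined to $1$ by a strictly continuous path of isometries \cite[Section 1.3]{JT}, that is, by an isometry in $M(IB)$. So conjugation by an isometry does not change the class of a cycle. As usual, we identify $M_2(B)$ and $B\otimes\K$ with $B$, where $\K$ is the algebra of compact operators. The embedding $x\mapsto x\otimes e$ given by a rank one projection $e$ then becomes conjugation by an isometry, so $[\varphi\otimes e]=[\varphi]$.

\section{Cutting cycles off}

A \emph{cut-off} for a cycle $\varphi$ is a selfadjoint element $u\in\fM B$ that commutes with $\varphi^\pm(A)$ and satisfies
$$
u(\varphi^+(a)-\varphi^-(a))=\varphi^+(a)-\varphi^-(a),\qquad a\in A.
$$
For example, $1$ is a cut-off. We write $u\varphi=(u\varphi^+,u\varphi^-)$.

\begin{lem}\label{cut}
Let $u_0$, $u_1$ be cut-offs for $\varphi$, and let $u_s=(1-s)u_0+su_1$. Then $u_s\varphi$ is a homotopy of cycles, which is compact if both of its ends are. In particular, $[u\varphi]=[\varphi]$ in $EL(A,B)$ for every cut-off $u$.
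\end{lem}
\begin{proof}
Each $u_s$ acts on $D_\varphi$ as the identity. Hence $D_\varphi$ is an ideal in $G=C^*(G_\varphi,u_0,u_1,1)$, and $u_s=1$ modulo its annihilator in $G$. So $(G,D_\varphi)$ is a common frame for all $u_s\varphi$.
\end{proof}

\begin{lem}\label{central}
Let $G\subset\fM B$ be a separable $C^*$-subalgebra, and let $D\subset\fA B$ be an ideal of $G$. There exists $v\in\fA B$, $0\leq v\leq1$, that commutes with $G$ and satisfies $(1-v)D=0$ and $vD^\perp=0$.
\end{lem}
\begin{proof}
Take dense sequences $(g_i)$ in $G$, $(d_i)$ in $D$ and $(k_i)$ in $D^\perp$. An approximate unit of $D$ that is quasicentral in $G$ \cite{Ar} provides positive contractions $u_n\in D$ such that
$$
\|[u_n,g_i]\|<1/n,\quad \|(1-u_n)d_i\|<1/n,\quad \|u_nk_i\|<1/n\qquad\text{for } i\leq n.
$$
Lift $g_i,d_i,k_i$ to functions, and lift $u_n$ to positive contractions in $C_b(\mathbb R_+;B)$. Choose $t_1<t_2<\ldots$, tending to infinity, so that the inequalities for $u_n$ and those for $u_{n+1}$ hold for the lifts at each $t\geq t_n$. Set $v(t)=u_1(t)$ for $t\leq t_1$, and
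$$
v(t)=(1-\lambda)u_n(t)+\lambda u_{n+1}(t)\quad\text{for } t=(1-\lambda)t_n+\lambda t_{n+1},\ \lambda\in[0,1].
$$
By convexity, $v(t)$ satisfies the inequalities for $u_n$ whenever $t\geq t_n$. So the image of $v$ in $\fA B$ has the required properties.
\end{proof}

\begin{thm}\label{compact}
The canonical map $EM(A,B)\to EL(A,B)$ is an isomorphism.
\end{thm}
\begin{proof}
By Lemma \ref{central}, applied to $(G_\varphi,D_\varphi)$, every cycle $\varphi$ has a cut-off $v\in\fA B$. The cycle $v\varphi$ is compact, and by Lemma \ref{cut} its class in $EM(A,B)$ does not depend on $v$. A cut-off for a homotopy restricts to cut-offs for its ends, so this class depends only on $[\varphi]\in EL(A,B)$. Lemma \ref{cut} with $u_0=1$, $u_1=v$ shows that $[\varphi]\mapsto[v\varphi]$ is a two-sided inverse of the canonical map.
\end{proof}

\section{A map $[[S^2A,B]]\to EL(A,B)$}

Let $\mathbb D$ be the open unit disc, $S^2=C_0(\mathbb D)$ and $S^2A=S^2\otimes A$. Define a continuous unit column $\xi:\overline{\mathbb D}\to\mathbb C^2$ by
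$$
\xi(z)=\begin{pmatrix}2z\\ \sqrt{1-4|z|^2}\end{pmatrix}\ \text{ for }|z|\leq\tfrac12,\qquad
\xi(z)=\begin{pmatrix}z/|z|\\0\end{pmatrix}\ \text{ for }|z|\geq\tfrac12,
$$
and set
$$
p_+=\xi\xi^*,\qquad p_-=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad h(z)=\min\{1,\,2-2|z|\}.
$$
The projections $p_\pm$ agree for $|z|\geq\frac12$, and $p_+$ is the Bott projection of the disc $|z|<\frac12$. So $b=[p_+]-[p_-]$ generates $K_0(S^2)$. We also have $h\in S^2$ and
\begin{equation}\label{h}
h(p_+-p_-)=p_+-p_-.
\end{equation}

Let $\theta:S^2A\to\fA B$ be a $*$-homomorphism. Applying it to matrices entrywise, set
\begin{equation}\label{beta}
\beta(\theta)^\pm(a)=\theta(hp_\pm\otimes a)\in\fA(M_2(B)).
\end{equation}
These maps are bounded, linear and $*$-preserving. Their defects $\theta((h-h^2)p_\pm\otimes aa')$ annihilate the ideal generated by their differences, by \eqref{h}. Thus $\beta(\theta)$ is a compact cycle. The same formula applies to homotopies, so we obtain a map $\beta:[[S^2A,B]]\to EL(A,B)$.

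\section{A map $EL(A,B)\to E(A,B)$}\label{s-ind}

We use the following properties of the groups $E(A,B)=[[SA\otimes\K,SB\otimes\K]]$; see \cite{CH} and \cite[Section 25]{Bl}.
\begin{itemize}
\item[(e1)] They are the morphism groups of an additive category of separable $C^*$-algebras. Asymptotic homomorphisms define morphisms in it, compatibly with composition, direct sums and maximal tensor products. Corner embeddings are invertible, and $E(\mathbb C,\cdot)=K_0$.
\item[(e2)] The functor $E(A,\cdot)$ preserves split exact sequences.
\item[(e3)] (Bott periodicity.) For stable $B$, the map
$$
\Bott:[[S^2A,B]]\to E(A,B),\qquad [\theta]\mapsto[\theta]\circ(b\otimes\id_A),
$$
is an isomorphism.
\end{itemize}
The identification (e3) is also the starting point of \cite{M}. We need not assume that $B$ is separable: for separable $C$, both $[[C,B]]$ and $E(C,B)$ are the direct limits of their values on the separable stable subalgebras of $B$.

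Let $\iota^\pm:A\to A*A$ be the two inclusions into the free product, and let $qA$ be the ideal generated by all $\iota^+(a)-\iota^-(a)$. The sequence $0\to qA\to A*A\to A\to0$ is split by each of $\iota^\pm$. By (e2), there is a unique $\eta\in E(A,qA)$ whose image in $E(A,A*A)$ is $[\iota^+]-[\iota^-]$.

Let $\varphi$ be a cycle with a frame $(G,D)$. By (c2), the maps $\varphi^\pm$ define a $*$-homomorphism $A*A\to G/D^\perp$. By (c1), it sends $qA$ into the image of $D$, which we identify with $D$, as $D\cap D^\perp=0$. This gives a $*$-homomorphism
$$
q\varphi:qA\to D\subset\fA B.
$$
The algebra $qA$ is the closed span of the products
\begin{equation}\label{word}
w\,(\iota^+(a)-\iota^-(a))\,w',
\end{equation}
where $w$, $w'$ are words, possibly empty, in elements of $\iota^+(A)\cup\iota^-(A)$. On such a product, $q\varphi$ replaces each $\iota^\pm$ by $\varphi^\pm$. Hence $q\varphi$ does not depend on the frame, and its construction commutes with direct sums and with evaluation of homotopies. We obtain an additive map
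$$
\ind:EL(A,B)\to E(A,B),\qquad \ind[\varphi]=[q\varphi]\circ\eta.
$$

\begin{lem}\label{indbeta}
One has $\ind\circ\beta=\Bott$.
\end{lem}
\begin{proof}
Set $N=M_2(S^2)$ and $R=N+\mathbb Cp_-$. The maps $a\mapsto p_\pm\otimes a$ define a $*$-homomorphism $A*A\to R\otimes A$, which restricts to $\rho:qA\to N\otimes A$. When $q(\beta(\theta))$ is evaluated on \eqref{word}, all factors $h$ disappear by \eqref{h}. Thus $q(\beta(\theta))=\theta\circ\rho$.

It remains to see that $[\rho]\circ\eta=b\otimes\id_A$ in $E(A,N\otimes A)$. Both sides have the image $[p_+\otimes\id_A]-[p_-\otimes\id_A]$ in $E(A,R\otimes A)$. As the sequence $0\to N\otimes A\to R\otimes A\to A\to0$ splits, they are equal by (e2).
\end{proof}

\section{The isomorphism $EL(A,B)\cong E(A,B)$}\label{s-main}

Let $\varphi$ be a cycle. Let $\K$ act on $\ell^2(\mathbb Z)$, with matrix units $e_{ij}$, and set
$$
T=\sum_{i\in\mathbb Z}e_{i,i+1},\qquad P=\sum_{i\geq0}e_{ii},\qquad e=e_{-1,-1}=TPT^*-P.
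$$
The algebra $\fM(B\otimes\K)$ contains commuting copies of $\fM B$ and of the algebra of bounded operators on $\ell^2(\mathbb Z)$. In it, set
$$
\Phi(a)=\varphi^+(a)\otimes P+\varphi^-(a)\otimes(1-P).
$$
Then
\begin{equation}\label{shift}
T\Phi(a)T^*-\Phi(a)=(\varphi^+(a)-\varphi^-(a))\otimes e.
\end{equation}
The algebra $D_\varphi\otimes\K\subset\fA(B\otimes\K)$ is an ideal in the separable $C^*$-algebra that it generates together with $\Phi(A)$ and $T$. It is annihilated by the defects of $\Phi$, and it contains $[T,\Phi(a)]$ by \eqref{shift}. So Lemma \ref{central} gives $v\in\fA(B\otimes\K)$, $0\leq v\leq1$, such that
\begin{itemize}
\item[(v1)] $v$ commutes with $T$ and with $\Phi(A)$;
\item[(v2)] $(1-v)[T,\Phi(a)]=0$ for all $a\in A$;
\item[(v3)] $v$ annihilates the defects of $\Phi$.
\end{itemize}
Fix any such $v$. Let $G=C^*(\Phi(A),T,v)$, and let $J=\overline{vG}\subset\fA(B\otimes\K)$ be the ideal of $G$ generated by the central element $v$. By (v3), $\Phi$ is a $*$-homomorphism modulo $J^\perp$. By (v2), $T$ commutes with $\Phi(A)$ modulo $J$.

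By (v1) and (v2),
$$
Z=(1-v)T
$$
is a normal contraction that commutes with the selfadjoint set $\Phi(A)$. Hence $f(Z)$ commutes with $\Phi(A)$ for all $f\in C(\overline{\mathbb D})$. Since $Z$ is unitary modulo $J$, for $f\in C_0(\mathbb D)$ the element $f(Z)$ lies in $J$, and so annihilates the defects of $\Phi$. Therefore
\begin{equation}\label{alpha}
\alpha(\varphi)(f\otimes a)=f(Z)\Phi(a)
\end{equation}
defines a $*$-homomorphism on the algebraic tensor product. As $S^2$ is nuclear, it extends to $\alpha(\varphi):S^2A\to\fA(B\otimes\K)$.

\begin{thm}\label{main}
Let $A$ be separable and $B$ stable. The maps
$$
[[S^2A,B]]\xrightarrow{\ \beta\ }EL(A,B)\xrightarrow{\ \ind\ }E(A,B)
$$
are isomorphisms, and $[\varphi]\mapsto[\alpha(\varphi)]$ is a well-defined inverse of $\beta$. In particular, $EM(A,B)$ and $EL(A,B)$ are groups isomorphic to $E(A,B)$.
\end{thm}
\begin{proof}
{\bf Claim 1.} $[\beta(\alpha(\varphi))]=[\varphi]$ for every cycle $\varphi$ and every choice of $v$.

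For $s\in[0,1]$, the element $(1-sv)T$ is a normal contraction in $G$. Set
$$
V_s=\xi\bigl((1-sv)T\bigr),\qquad \psi_s=(V_s\Phi V_s^*,\ \Phi\oplus0).
$$
The column $V_s$ is norm-continuous in $s$, and $V_s^*V_s=1$. So both maps in $\psi_s$ are $*$-homomorphisms modulo $M_2(J^\perp)$. Modulo $J$ we have $V_s=\xi(T)=\binom{T}{0}$ and $T\Phi T^*=\Phi$, so the two maps are equal modulo $M_2(J)$. Thus the $\psi_s$ are cycles with the common frame $(M_2(G),M_2(J))$, and $[\psi_0]=[\psi_1]$.

At $s=0$ we have $\psi_0=(T\Phi T^*\oplus0,\ \Phi\oplus0)$. Both maps are diagonal, so by \eqref{shift} the rank one projection $e\oplus0$ is a cut-off for $\psi_0$. Multiplying by it gives $\varphi\otimes(e\oplus0)$. By Lemma \ref{cut}, $[\psi_0]=[\varphi]$.

At $s=1$ the entries of $V_1=\xi(Z)$ commute with $\Phi(A)$, so $\psi_1=(p_+(Z)\Phi,\ p_-\Phi)$. By \eqref{h}, $h(Z)$ is a cut-off for $\psi_1$. By \eqref{beta} and \eqref{alpha}, $h(Z)\psi_1=\beta(\alpha(\varphi))$. By Lemma \ref{cut}, $[\psi_1]=[\beta(\alpha(\varphi))]$.

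{\bf Claim 2.} $\beta$ and $\ind$ are isomorphisms.

The map $\beta$ is surjective by Claim 1, and $\ind\circ\beta$ is an isomorphism by Lemma \ref{indbeta} and (e3). So both $\beta$ and $\ind$ are bijective. As $\ind$ is additive, so is $\beta$.

Claim 1 now reads $[\alpha(\varphi)]=\beta^{-1}[\varphi]$, so this class depends only on $[\varphi]$. The statement about $EM(A,B)$ follows from Theorem \ref{compact}.
\end{proof}

\section{Comparison with the original maps}

Theorem \ref{main} also shows that the particular maps defined in \cite{M} are isomorphisms. We denote them by $\alpha'$ and $\beta'$.

The map $\alpha'$ is given by $f\otimes z^n\otimes a\mapsto f(v)T^n\Phi(a)$, with $v$ satisfying (v1)--(v3), restricted to $C_0((0,1)\times(\mathbb T\setminus\{1\}))\otimes A$. The homeomorphism $(x,z)\mapsto(1-x)z$ identifies this with the restriction of $\alpha(\varphi)$ to $C_0(\mathbb D\setminus[0,1))\otimes A$. The inclusion $C_0(\mathbb D\setminus[0,1))\subset C_0(\mathbb D)$ is a homotopy equivalence, since it corresponds to collapsing an arc in the $2$-sphere to the base point. So $\alpha'$ is $\alpha$ up to this identification of the two models for $S^2$.

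The map $\beta'$ sends an asymptotic homomorphism $(\theta_t)$ to the pair of tri-diagonal matrices $(\theta_t(w_iw_jp'_\pm\otimes a))_{i,j\geq0}$. Here $w_i\geq0$ are compactly supported functions on $\mathbb D$, the sum $\sum_iw_i^2=1$ is locally finite, and $p'_\pm\in M_2(C(\overline{\mathbb D}))$ are projections that agree near the boundary and satisfy $[p'_+]-[p'_-]=b$. The column $W=(w_i)$ is an isometry, so the projections $P_\pm=Wp'_\pm W^*$ also satisfy $[P_+]-[P_-]=b$. They are tri-diagonal, and their difference is a finite matrix, so evaluating $q(\beta'(\theta))$ on a product \eqref{word} involves only finitely many matrix entries. Hence $q(\beta'(\theta))=\theta\circ\rho'$, where $\rho'$ is defined like $\rho$, with $P_\pm$ in place of $p_\pm$ and $N\otimes\K$ in place of $N$. The second half of the proof of Lemma \ref{indbeta} now gives $\ind\circ\beta'=\Bott$. Since $\ind$ is injective, $\beta'=\beta$.

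\begin{thebibliography}{99}

\bibitem{Ar} W. Arveson, \emph{Notes on extensions of $C^*$-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

\bibitem{BG} R. G. Bartle, L. M. Graves, \emph{Mappings between function spaces}, Trans. Amer. Math. Soc. \textbf{72} (1952), 400--413.

\bibitem{Bl} B. Blackadar, \emph{$K$-Theory for Operator Algebras}, 2nd ed., Cambridge Univ. Press, 1998.

\bibitem{CH} A. Connes, N. Higson, \emph{D\'eformations, morphismes asymptotiques et $K$-th\'eorie bivariante}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{311} (1990), 101--106.

\bibitem{Cu} J. Cuntz, \emph{A new look at $KK$-theory}, $K$-Theory \textbf{1} (1987), 31--51.

\bibitem{DL} M. Dadarlat, T. A. Loring, \emph{$K$-homology, asymptotic representations, and unsuspended $E$-theory}, J. Funct. Anal. \textbf{126} (1994), 367--382.

\bibitem{JT} K. K. Jensen, K. Thomsen, \emph{Elements of $KK$-Theory}, Birkh\"auser, Boston, 1991.

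\bibitem{Mak} G. S. Makeev, \emph{An unsuspended description of the $E$-theory category}, Moscow Univ. Math. Bull. \textbf{78} (2023), 1--14.

\bibitem{M} V. Manuilov, \emph{A $KK$-like picture for $E$-theory of $C^*$-algebras}, Studia Math. \textbf{252} (2020), 105--128; arXiv:1703.10781. Our references are to the 2017 preprint.

\bibitem{M2} V. Manuilov, \emph{A more symmetric picture for Kasparov's $KK$-bifunctor}, arXiv:1710.00330.

\bibitem{Sh} T. Shulman, \emph{The $C^*$-algebras $qA\otimes\mathcal K$ and $S^2A\otimes\mathcal K$ are asymptotically equivalent}, arXiv:0707.3861.

\end{thebibliography}

\end{document}
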